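# Sharp Limits on the Phase Sensitivity of Cross Helicity in Two-Dimensional Magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper we determine how strongly the initial Fourier phases can affect global quantities in freely decaying two-dimensional magnetohydrodynamics (MHD). For every sufficiently small viscosity, we construct one set of mode amplitudes and phase differences for which the remaining phases control the two Elsässer energies independently. The normalised cross helicity can then differ by order one between solutions whose total energy and Alfvén ratio stay arbitrarily close. At unit initial Alfvén ratio the whole range allowed by the energy balances is reached, however strong the initial alignment, and this is optimal. The results are proved for the full nonlinear equations, with zero mean field and equal viscosity and magnetic diffusivity.

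PACS Number(s): 47.65.+a, 47.27.Gs, 47.27.Jv

---

Statistical theories of fluid turbulence predict the decay of energy from the initial spectrum and discard the phases of the modes. Dar, Verma and Eswaran [1] found that phases cannot always be discarded in two-dimensional (2D) MHD. In their simulations, a change of phases moved the final normalised cross helicity by a few tenths at most, while the energy and the Alfvén ratio hardly responded. The effect was weak for strongly aligned initial states, and its origin was left open. In this paper we prove that the effect exists at arbitrarily large Reynolds numbers, and we identify a mechanism for it. We also find its largest possible size, and show that strong initial alignment does not prevent it.

We work with the Elsässer variables ${\bf z}^\pm={\bf u}\pm{\bf b}$ in a $2\pi\times2\pi$ periodic box, and write $\langle\cdot\rangle$ for the box average. The Elsässer energies and the residual energy are

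$$E^\pm=\tfrac12\langle|{\bf z}^\pm|^2\rangle,\qquad R=\tfrac12\langle{\bf z}^+\cdot{\bf z}^-\rangle .$$

The total energy, normalised cross helicity and Alfvén ratio are

$$E=\frac{E^++E^-}{2},\qquad \sigma_c=\frac{E^+-E^-}{E^++E^-},\qquad r_A=\frac{E+R}{E-R}.$$

By a *rephasing* we mean a change ${\bf z}^\pm({\bf k})\to e^{i\theta({\bf k})}{\bf z}^\pm({\bf k})$, with the same real odd function $\theta$ for both fields. This is the operation used in [1]. It preserves every mode amplitude and every phase difference, and hence all box-averaged two-point correlations.

The growth of $|\sigma_c|$, known as dynamic alignment, was proposed by Dobrowolny et al. [2], and Ting et al. [3] mapped the relaxation regimes numerically. After [1], Frick and Stepanov [4] found widely different final alignments from nearly identical states of a shell model. Lee et al. [5] and Dallas and Alexakis [6] found further dependence on initial conditions in three-dimensional simulations. On the rigorous side, Miao and Ye [7] controlled the energy and cross helicity of non-unique weak solutions. We know of no earlier theorem on the range of outcomes for smooth solutions with a fixed initial spectrum.

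Our mechanism is the shearing of a wave, due to Kelvin [8] and known for Alfvén waves as phase mixing [9]. Nonlinear results near a magnetised Couette flow require perturbations that vanish with the viscosity $\nu$: size $\nu^{2/3}$ in Dolce [10], and $\nu^{1/3}$ in Wu et al. [11]. We need waves that carry nearly all the energy, and oscillations of such amplitude are in general unstable [12]. We control them by combining normal forms [13], used for MHD shear flows by Liss [14], with Gevrey norms [15] and Agmon's exponential weights [16].

The equations are

$$\partial_t{\bf z}^\pm+{\bf z}^\mp\cdot\nabla{\bf z}^\pm+\nabla p=\nu\nabla^2{\bf z}^\pm,\qquad \nabla\cdot{\bf z}^\pm=0,\qquad\langle{\bf z}^\pm\rangle=0 .\tag{1}$$

Smooth initial data give a unique global smooth solution [17]. Since $dE^\pm/dt=-\nu\langle|\nabla{\bf z}^\pm|^2\rangle$, neither Elsässer energy can increase. Normalise $E(0)=1$ and let $\sigma_0$, $r_0$ be the initial values of $\sigma_c$, $r_A$. Then every solution with $E(T)=E_1$ obeys

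$$\max\Big\{-1,\;1-\frac{1-\sigma_0}{E_1}\Big\}\le\sigma_c(T)\le\min\Big\{1,\;\frac{1+\sigma_0}{E_1}-1\Big\}.\tag{2}$$

The initial energies are $E_0^\pm=1\pm\sigma_0$ and $R_0=(r_0-1)/(r_0+1)$. The Schwarz inequality requires $R_0^2\le E_0^+E_0^-$, and we assume that it is strict. Choose any numbers $E_s^\pm$ with

$$0<E_s^\pm<E_0^\pm,\qquad E_s^+E_s^->R_0^2 .$$

For $r_0=1$ they may be arbitrarily small. Our main result is the following.

**Theorem.** *Let $\alpha,T,\delta>0$. For every sufficiently small $\nu$ there is a smooth initial state with $E=1$, $\sigma_c=\sigma_0$ and $r_A=r_0$ that has the following property. For every pair $D^\pm\in[0,E_0^\pm-E_s^\pm]$, some rephasing of this state gives a solution of (1) with*

$$\big|E^\pm(t)-E_0^\pm+D^\pm(1-e^{-\alpha t^3})\big|<\delta,\qquad |R(t)-R_0|<\delta\qquad(0\le t\le T).\tag{3}$$

We first describe the initial conditions, which consist of a parallel background and $2M$ wave packets. Fix an integer $M$ and $\kappa>0$ with $2\kappa T+1/M<\delta/4$, and put $S_*=(3\alpha/2\kappa)^{1/2}$. For small $d$, choose $4M$ disjoint closed cells $|y-y_{jl}|\le5d$ in $0<y<\pi$, with $j=1,\dots,2M$ and $l=0,1$. The background is $U^\pm(y)\hat{\bf x}$, where

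$$U^\pm(y)=l\,S_*(y-y_{jl})\pm1\qquad\text{for }|y-y_{jl}|\le4d .\tag{4}$$

Thus the cells with $l=0$ are calm and those with $l=1$ are sheared.

Continue $U^\pm$ smoothly to zero within each cell, with zero integral over the cell and with a bound independent of $d$. The cells then contribute $O(d)$ to $E^\pm$ and $R$. The matrix with diagonal entries $E_s^\pm$ and off-diagonal entry $R_0$ is positive definite, and for small $d$ it stays so when these contributions are subtracted. By adding linear combinations of two orthonormal zero-mean bumps supported in $\pi<y<2\pi$, we can therefore arrange

$$\tfrac12\langle (U^\pm)^2\rangle=E_s^\pm,\qquad\tfrac12\langle U^+U^-\rangle=R_0 .$$

Next take a nonzero real function $\chi(y)$, supported in $|y|\le d$, whose Fourier coefficients satisfy $|\hat\chi(\eta)|\le Ce^{-3|\eta|^{4/5}}$. Any bump in a Gevrey class of order between $1$ and $5/4$ will do. A packet of wavenumber $n$ is

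$${\bf P}_n(x,y)=A\,(-\partial_y,\partial_x)\big[n^{-1}\chi(y)\sin nx\big].$$

Put $N=\lfloor(\kappa/\nu)^{1/2}\rfloor$ and $n_j=N+j$. For any choice of $l_j\in\{0,1\}$, the initial state is

$$\begin{aligned}
{\bf z}^+&=U^+\hat{\bf x}+\sum_{j\le M}{\bf P}_{n_j}(x,y-y_{jl_j}),\\
{\bf z}^-&=U^-\hat{\bf x}+\sum_{j>M}{\bf P}_{n_j}(x,y-y_{jl_j}).
\end{aligned}\tag{5}$$

The amplitudes $A$ are chosen so that each packet of ${\bf z}^\pm$ has energy $(E_0^\pm-E_s^\pm)/M$. They stay bounded as $\nu\to0$.

Packet $j$ alone occupies the modes $k_x=\pm n_j$. Moving it from its calm cell to its sheared cell multiplies these modes by $e^{-ik_y(y_{j1}-y_{j0})}$ and changes no others. Hence all the states (5) are rephasings of one another, and by orthogonality they have exactly the prescribed $E$, $\sigma_c$ and $r_A$. From now on all parameters except $\nu$ are fixed, and $C$ denotes constants independent of $\nu$.

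The main step is to follow a single packet on the background $(Sy\pm B)\hat{\bf x}$. We write $\epsilon=1/n$ and $\delta_n=\exp(-n^{3/5}/3)$, and use a bar for the average over $x$.

**Lemma.** *Fix $S\ge0$ and $B=\pm1$. For large $n$, with $\kappa/2\le\nu n^2\le2\kappa$, there are smooth solenoidal fields ${\bf v}^\pm$ and a function $p$, periodic in $x$ and vanishing for $|y|\ge3d$, such that, uniformly in space and for $0\le t\le T$,*

$$\partial_t{\bf v}^\pm+(Sy\mp B)\partial_x{\bf v}^\pm+Sv^\mp_y\hat{\bf x}+{\bf v}^\mp\cdot\nabla{\bf v}^\pm+\nabla p-\nu\nabla^2{\bf v}^\pm=O(\delta_n),\tag{6}$$

$${\bf v}^+(0)={\bf P}_n+O(\delta_n),\qquad{\bf v}^-(0)=O(\delta_n),\tag{7}$$

$$|{\bf v}^+|+\epsilon|\nabla{\bf v}^+|+|\nabla{\bf v}^-|\le C,\qquad|{\bf v}^-|+|\bar{\bf v}^+|\le C\epsilon,\tag{8}$$

$$\langle|{\bf v}^+|^2\rangle=\langle|{\bf P}_n|^2\rangle\,e^{-2\nu n^2(t+S^2t^3/3)}+O(\epsilon^{1/10}).\tag{9}$$

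To prove the Lemma, we solve a truncated system of sheared modes, show that its solution stays localised, and then cut it off.

For $\xi=(m,\eta)\in\mathbb Z^2$, let $[\xi]=1+|m|+|\eta|$ and

$$e_\xi=\exp\{imn(x-(Sy-B)t)+i\eta y\}.$$

Then $\nabla e_\xi=in{\bf k}e_\xi$, where now ${\bf k}=(m,\epsilon\eta-Smt)$. For $m\ne0$ put $q=\epsilon\eta/m-St$ and $\tau=(-q,1)/\sqrt{1+q^2}$. For $m=0$ put $\tau=\hat{\bf x}$. We take

$${\bf v}^\pm=\sum_{[\xi]\le\Lambda}f^\pm(\xi,t)\,\tau\,e_\xi,\qquad\Lambda=n^{3/4},$$

starting from the truncation of $({\bf P}_n,0)$. Setting the component of (6) along $\tau$ to zero for $[\xi]\le\Lambda$ gives

$$\dot f^++\gamma f^+=cf^-+\mathcal N(f^-,f^+),\qquad \dot f^-+(\gamma+i\Omega)f^-=cf^++\mathcal N(f^+,f^-).$$

Here $\gamma=\nu n^2|{\bf k}|^2$, $\Omega=2Bnm$, $c=-S\tau_x\tau_y$, and

$$\mathcal N(u_1,u_2)(\xi)=-in\sum_{\xi'+\xi''=\xi}(\tau'\cdot{\bf k}'')(\tau''\cdot\tau)\,u_1(\xi')u_2(\xi'').$$

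Primes indicate evaluation at $\xi'$ or $\xi''$. These equations preserve the reality of ${\bf v}^\pm$.

Direct calculation gives

$$n\,\tau'\cdot{\bf k}''=\frac{\eta''-m''\eta'/m'}{\sqrt{1+q'^2}}\quad(m'\neq0),\qquad n\,\tau'\cdot{\bf k}''=nm''\quad(m'=0).$$

Accordingly we write $\mathcal N=Q+nZ$, where $Q$ contains the terms with $m'\ne0$. The coefficients of $Q$ and their time derivatives are bounded by $C[\xi'][\xi'']$. The coefficients of $Z$ are bounded by $|m''|$.

Now set

$$f^+=a+\epsilon\zeta^+,\qquad f^-=\epsilon(g+\zeta^-),\qquad g=\lambda a+h,\qquad\lambda=\frac{c}{2iBm},$$

where $a,g,h$ are supported on $m\ne0$ and $\zeta^\pm$ on $m=0$. Both $\lambda$ and $\dot\lambda$ are bounded. With subscripts $\neq$ and $0$ for restriction to these two sets, the system becomes

$$\begin{aligned}
\dot a+\gamma a&=F_a\equiv\epsilon cg+\{\epsilon Q(g,a+\epsilon\zeta^+)+Z(\zeta^-,a)\}_{\neq},\\
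\dot h+(\gamma+i\Omega)h&=-\dot\lambda a-\lambda F_a+\{Q(a,\lambda a+h+\zeta^-)+Z(\zeta^+,g)\}_{\neq},\\
\dot\zeta^++\gamma\zeta^+&=\{Q(\lambda a+h,a)\}_0,\\
\dot\zeta^-+\gamma\zeta^-&=\{Q(a,\lambda a+h)\}_0 .
\end{aligned}\tag{10}$$

Initially $h=-\lambda a$ and $\zeta^\pm=0$.

We estimate $V=(a,h,\zeta^+,\zeta^-)$ in the norms

$$|u|_s=\sum_\xi[\xi]^s\,e^{(2-t/T)[\xi]^{4/5}}|u(\xi)|,\qquad
\|u\|_*=\sup_{t\le t_1}|u|_2+\int_0^{t_1}\big(|u|_{14/5}+|\gamma u|_2\big)dt,$$

where $t_1\le T$. By the choice of $\chi$, $|V(0)|_2\le C$. If $\dot u+(\gamma+i\Omega_u)u=F$ with $\Omega_u$ real, differentiating the weighted modulus of each mode gives

$$\|u\|_*\le C\Big(|u(0)|_2+\int_0^{t_1}|F|_2\,dt\Big).\tag{11}$$

The exponential weight is submultiplicative. So any bilinear sum $\mathcal B$ with coefficients $O([\xi'][\xi''])$ satisfies, for $s\ge0$,

$$|\mathcal B(u_1,u_2)|_s\le C\big(|u_1|_{s+1}|u_2|_1+|u_1|_1|u_2|_{s+1}\big).\tag{12}$$

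Suppose that $\|V\|_*\le K$. By (12), every right-hand side $F$ of (10) obeys $|F|_s\le C_K|V|_{s+1}$. The truncation gives

$$\epsilon|u|_{s+1}\le\epsilon^{1/4}|u|_s,\qquad\epsilon|u|_4\le\epsilon\Lambda^{6/5}|u|_{14/5}=\epsilon^{1/10}|u|_{14/5}.\tag{13}$$

We claim that each nonlinear term of (10) contributes at most $C_K\epsilon^{1/10}$ to $\|V\|_*$. There are three kinds of terms.

(i) *Oscillating terms.* These are the $Q$ terms displayed in the equation for $h$, and the terms containing $h$ in the equations for $\zeta^\pm$. Assign the frequency $\Omega$ to $h$ and the frequency zero to $a$ and $\zeta^\pm$. In each of these terms, the output frequency $\Omega_{\rm out}$ minus the two input frequencies is $\omega=2Bnm$, $2Bnm'$, $-2Bnm'$ or $-2Bnm''$. In each case the integer involved is nonzero, so $|\omega|\ge2n$.

Write such a term as $\sum\beta u_1'u_2''$, with $|\beta|+|\dot\beta|\le C[\xi'][\xi'']$, and put $G=\sum\beta u_1'u_2''/(i\omega)$. If $F_1,F_2$ are the right-hand sides of the equations for $u_1,u_2$, then

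$$\dot G+(\gamma+i\Omega_{\rm out})G=\sum\beta u_1'u_2''+H,$$

$$H=\sum\frac{\{\dot\beta+\beta(\gamma-\gamma'-\gamma'')\}u_1'u_2''+\beta F_1'u_2''+\beta u_1'F_2''}{i\omega}.$$

Since ${\bf k}={\bf k}'+{\bf k}''$, we have $|\gamma-\gamma'-\gamma''|\le\gamma'+\gamma''$. Hence (12) and (13) give

$$\|G\|_*\le C_K\epsilon^{1/4},\qquad |H|_2\le C_K\big(\epsilon|V|_4+\epsilon^{1/4}|\gamma V|_2\big).$$

Subtracting $G$ from the response to this term and applying (11) and (13) proves the claim for it.

(ii) *Resonant terms.* These are $\{Q(a,\lambda a)\}_0$ and $\{Q(\lambda a,a)\}_0$, which describe the driving of mean flows by the wave. For $m=0$ we have $m''=-m'$ and $n\tau'\cdot{\bf k}''=\tau_y'\eta$. Therefore

$$Q(a,\lambda a)(0,\eta)=-\frac{\eta}{2B}\sum\frac{\Phi(q',q'')}{m''}\,a'a'',\qquad\Phi=\tau_y'\,\tau_x''\,c'' .$$

The function $\Phi$ has bounded derivatives. Exchanging $\xi'$ and $\xi''$ reverses the sign of $m''$, so $\Phi$ may be replaced by $\frac12\{\Phi(q',q'')-\Phi(q'',q')\}$. This is $O(\epsilon|\eta|)$, because $q'-q''=\epsilon\eta/m'$.

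The same argument applies to $Q(\lambda a,a)$, with $\Phi=\tau_y'c'\tau_x''$ and $m'$ in the denominator. Both terms thus have $|\cdot|_2$ norm at most $C\epsilon|a|_4|a|_0$, and (11) and (13) prove the claim for them. Together with (i), this gives

$$\|\zeta^\pm\|_*\le C_K\epsilon^{1/10}.$$

(iii) *Remaining terms.* Since $|m''|\le C\gamma''$, for $u=a$ or $g$ we have

$$\int|Z(\zeta^\pm,u)|_2\,dt\le C\sup|\zeta^\pm|_2\int|\gamma u|_2\,dt\le C_K\epsilon^{1/10}.$$

The other terms of $F_a$ carry a factor $\epsilon$, and by (12) and (13) their norm is at most $C_K\epsilon^{1/4}$. Hence $\int|F_a|_2dt\le C_K\epsilon^{1/10}$, which also controls $\lambda F_a$. This proves the claim.

It follows that

$$\big\|a-a(0)e^{-\int_0^t\gamma}\big\|_*\le C_K\epsilon^{1/10}.\tag{14}$$

The one term left is $-\dot\lambda a$, which is controlled by (14) and (11). Thus $\|V\|_*\le C_1+C_K\epsilon^{1/10}$, where $C_1\ge|V(0)|_2$ is independent of $K$. Take $K=2C_1$ and $n$ large. By continuity in $t_1$, the solution of the finite system (10) exists and satisfies $\|V\|_*\le K$ up to $t_1=T$.

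The bounds (8) follow, because $|{\bf k}|\le C[\xi]$. The initial modes have $m=\pm1$, for which $\gamma=\nu n^2(1+S^2t^2)+O(\epsilon[\xi]^2)$. So (14) and Parseval's identity give (9).

We define the pressure by

$$\nabla^2p=-\partial_i\partial_j(v_i^+v_j^-)-S\partial_x(v_y^++v_y^-),\qquad\bar p=-\overline{v_y^+v_y^-}.\tag{15}$$

The left-hand side of (6) then consists only of the discarded modes,

$$\rho^\pm=-\sum_{[\xi]>\Lambda}\mathcal N(f^\mp,f^\pm)\,\tau\,e_\xi .$$

By (12), $|\mathcal N(f^\mp,f^\pm)|_0\le C$. Hence $|\rho^\pm|\le Ce^{-\Lambda^{4/5}}=Ce^{-n^{3/5}}$. The truncation error in the initial data has the same bound.

It remains to localise these fields. Let $\psi(y)$ be smooth and periodic, with $0\le\psi\le1$, $\psi=0$ for $|y|\le d$, and $\psi=1$ for $2d\le|y|\le\pi$. Put

$$w=e^{n^{3/5}\psi},\qquad X=\sum_\pm\|w{\bf v}^\pm\|^2,$$

where $\|\cdot\|$ is the $L^2$ norm on the box. A shift of $y$ by $2\pi$ only translates the fields in $x$, so integration by parts produces no boundary terms.

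Consider a harmonic $k_x\ne0$ of (15), so that $|k_x|\ge n$. Its Green's function is $-e^{-|k_x||y-y'|}/2|k_x|$, and therefore

$$|p_{k_x}|\le C|({\bf v}^+{\bf v}^-)_{k_x}|+C\,|k_x|e^{-|k_x||y|}*\Big(|({\bf v}^+{\bf v}^-)_{k_x}|+\epsilon\sum_\pm|{\bf v}^\pm_{k_x}|\Big).$$

For large $n$ we have $w(y)\le w(y')e^{n|y-y'|/2}$. Young's inequality, Parseval's identity and $|{\bf v}^-|\le C\epsilon$ then give $\|wp\|\le C\epsilon X^{1/2}$. The part $\bar p$ satisfies this bound directly.

The weighted energy balance is

$$\begin{aligned}
\tfrac12\tfrac{d}{dt}\|w{\bf v}^\pm\|^2+\nu\|w\nabla{\bf v}^\pm\|^2
={}&\int w^2\big(\rho^\pm\cdot{\bf v}^\pm-Sv_y^\mp v_x^\pm\big)\\
&+\int\partial_y(w^2)\big(\tfrac12v_y^\mp|{\bf v}^\pm|^2+pv_y^\pm-\nu{\bf v}^\pm\cdot\partial_y{\bf v}^\pm\big).
\end{aligned}$$

Each cubic term contains a factor ${\bf v}^-$. The cubic and pressure terms are therefore at most $Cn^{3/5}\epsilon X$. The last term is at most $\nu\|w\nabla{\bf v}^\pm\|^2+C\nu n^{6/5}X$. Since $|w\rho^\pm|\le C$ and $X(0)\le C$, we obtain $\dot X\le C(X+1)$, and so $X\le C$.

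Thus ${\bf v}^\pm$ and $p$ are $O(e^{-n^{3/5}})$ in $L^2$ on $2d\le|y|\le\pi$. Because of the truncation, each of their spatial derivatives is bounded by a power of $n$. Interpolation between $L^2$ and $H^{10}$ shows that they are uniformly $O(n^Ce^{-n^{3/5}/2})$ in this region, together with three derivatives. By the equation, so is $\partial_t{\bf v}^\pm$.

Let $\chi_1(y)$ be a smooth cutoff equal to $1$ for $|y|\le2d$ and to $0$ for $|y|\ge3d$. The fields $v_y^\pm$ have zero $x$-average, so we may make the replacements

$${\bf v}^\pm\to\chi_1{\bf v}^\pm-(\partial_y\chi_1)(\partial_x^{-1}v_y^\pm)\,\hat{\bf x},\qquad p\to\chi_1p .$$

The new fields are solenoidal and are unchanged for $|y|\le2d$. Elsewhere every term of (6) is $O(\delta_n)$. This proves the Lemma.

We now assemble the packets and compare them with the exact solution. For packet $j$, apply the Lemma with $n=n_j$ and $S=l_jS_*$, centred at $y_{jl_j}$. Take $B=1$ for $j\le M$. For $j>M$ take $B=-1$ and exchange the labels $\pm$. Call the resulting fields ${\bf v}_j^\pm$, and put

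$${\bf z}_a^\pm=\big(e^{\nu t\partial_y^2}U^\pm\big)\hat{\bf x}+\sum_j{\bf v}_j^\pm .$$

The packets have disjoint supports. On each support, the diffused background differs from (4) in $C^1$ by $O(e^{-1/C\nu})$, because the heat kernel preserves linear functions. So ${\bf z}_a^\pm$ is bounded and solves the evolution equation in (1) with a residual $\rho_a^\pm=O(\delta_N)$. Its initial value is (5) up to $O(\delta_N)$.

Let ${\bf z}^\pm$ be the exact solution from (5), and let ${\bf W}^\pm={\bf z}^\pm-{\bf z}_a^\pm$. With $\tilde p$ the difference of the pressures, normalised to zero mean,

$$\partial_t{\bf W}^\pm+{\bf z}^\mp\cdot\nabla{\bf W}^\pm+{\bf W}^\mp\cdot\nabla{\bf z}_a^\pm+\nabla\tilde p=\nu\nabla^2{\bf W}^\pm-\rho_a^\pm .$$

Taking the divergence gives $\|\tilde p\|\le C(\|{\bf W}\|+\|{\bf W}\|_{L^4}^2+\delta_N)$.

A direct estimate would allow ${\bf W}$ to grow like $e^{CNt}$, which is too fast. However, by (8), the gradients of ${\bf z}_a^+$ and ${\bf z}_a^-$ are never large at the same place. Choose a smooth $\vartheta^+(y)\in[0,1]$, equal to $1$ on the cells with $j\le M$ and to $0$ on the other cells. Set $\vartheta^-=1-\vartheta^+$ and $w_\pm=1+\sqrt N\vartheta^\mp$. Then everywhere

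$$1\le w_\pm\le2\sqrt N,\qquad|\partial_yw_\pm|\le C\sqrt N,\qquad w_\pm|\nabla{\bf z}_a^\pm|\le C\sqrt N\,w_\mp .\tag{16}$$

The quantity $Y=\sum_\pm\|w_\pm{\bf W}^\pm\|^2$ satisfies

$$\begin{aligned}
\tfrac12\dot Y+\nu\sum_\pm\|w_\pm\nabla{\bf W}^\pm\|^2
={}&\sum_\pm\int w_\pm\partial_yw_\pm\big(z_y^\mp|{\bf W}^\pm|^2+2\tilde pW_y^\pm-2\nu{\bf W}^\pm\cdot\partial_y{\bf W}^\pm\big)\\
&-\sum_\pm\int w_\pm^2\big({\bf W}^\mp\cdot\nabla{\bf z}_a^\pm+\rho_a^\pm\big)\cdot{\bf W}^\pm .
\end{aligned}$$

By (16), the right-hand side is at most

$$C\sqrt N\big(Y+\delta_N^2+\|{\bf W}\|_{L^4}^2Y^{1/2}\big)+\frac\nu2\sum_\pm\|w_\pm\nabla{\bf W}^\pm\|^2 .$$

Ladyzhenskaya's inequality $\|{\bf W}\|_{L^4}^2\le C\|{\bf W}\|(\|{\bf W}\|+\|\nabla{\bf W}\|)$ and the bound $\nu^{-1}\le CN^2$ now give

$$\dot Y\le C\sqrt N\,(Y+\delta_N^2)+CN^3Y^2,\qquad Y(0)\le CN\delta_N^2 .$$

As long as $Y\le N^{-3}$, Gronwall's inequality yields

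$$Y\le CN\exp\big(CTN^{1/2}-\tfrac23N^{3/5}\big).$$

For large $N$ this is much smaller than $N^{-3}$, so the bound holds on all of $[0,T]$.

The global quantities can therefore be computed from ${\bf z}_a^\pm$. By (8), the products of the packets with the background, and the products ${\bf v}_j^+\cdot{\bf v}_j^-$, have averages $O(1/N)$. Using (9) and $\nu n_j^2\to\kappa$, we find, uniformly on $[0,T]$ as $\nu\to0$,

$$E^\pm(t)=E_s^\pm+\frac{E_0^\pm-E_s^\pm}{M}\sum_je^{-2\kappa t-l_j\alpha t^3}+o(1),\qquad R(t)=R_0+o(1).$$

The sum runs over the $M$ packets of ${\bf z}^\pm$. Choose the fraction of them with $l_j=1$ to be within $1/M$ of $D^\pm/(E_0^\pm-E_s^\pm)$. The error in (3) is then at most $2(2\kappa T+1/M)+o(1)<\delta$. There are only finitely many states (5), so one threshold on $\nu$ serves for all of them. This proves the Theorem.

We turn to the consequences. Vary $D^+$ and $D^-$ with their sum fixed. By (3), all these solutions have the same $E(t)$ and $R(t)$ up to $O(\delta)$. They also have the same $r_A(t)$ up to $O(\delta)$, since $E-|R|$ stays above $(E_s^+E_s^-)^{1/2}-|R_0|-2\delta$. The cross helicity, in contrast, depends on $D^+-D^-$. This is the pattern observed in [1]. Cases A and B of Table 1 use the small initial cross helicity and the Alfvén ratios of the highest-resolution runs of [1]. In both cases the phases decide the sign of $\sigma_c$.

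For $r_0=1$ the result is optimal. Fix any $\sigma_0\in(-1,1)$, $T>0$ and $E_1\in(0,1)$, and let $J$ be a compact interval in the interior of the range (2). For $\sigma\in J$ put

$$D^\pm=\frac{E_0^\pm-E_1(1\pm\sigma)}{1-e^{-\alpha T^3}}.$$

These values are admissible for all $\sigma\in J$ if $\alpha$ is large and $E_s^\pm$ are small. Their sum does not depend on $\sigma$. Hence the rephasings of one state give $\sigma_c(T)=\sigma+O(\delta)$ for every $\sigma\in J$. Up to $O(\delta)$, they all have the same $E(t)$, with $E(T)=E_1$, and $r_A(t)=1$. No narrower range than (2) can therefore be guaranteed for general spectra, even when all the initial two-point correlations and the final energy are known.

This also settles the role of strong initial alignment at $r_0=1$. By (2), $\sigma_c$ cannot change sign until a fraction $|\sigma_0|$ of the energy has been dissipated, and any larger loss permits a reversal. Once $E_1\le(1-|\sigma_0|)/2$, the range (2) is all of $[-1,1]$. Case C has $\sigma_0=0.5$ and $r_0=1$, for which the runs of [1] ended between $0.72$ and $0.79$. Here the phases give values from $-0.9$ to $0.9$.

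We conclude that the initial phases can exercise all the control over $\sigma_c$ that the energy balances allow. In our states the origin of the effect is explicit. The phases fix where the small scales of each Elsässer field lie relative to the shear of the other field, and two-point correlations do not record this. The effect is nonlinear: diffusion alone would remove only a fraction of about $2\kappa T$ of the packet energy, and the Reynolds number $1/(\nu N)$ at the packet scale tends to infinity.

The Theorem concerns specially constructed spectra, with packets at wavenumbers of order $\nu^{-1/2}$. It does not cover the particular large-scale initial states of [1], hyperviscosity, or unequal diffusivities. It does not say which outcome is typical for random phases, and we have proved optimality only for $r_0=1$.

**References**

[1] G. Dar, M. K. Verma and V. Eswaran, arXiv:chao-dyn/9803023 (1998).

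[2] M. Dobrowolny, A. Mangeney and P. Veltri, Phys. Rev. Lett. **45**, 144 (1980).

[3] A. C. Ting, W. H. Matthaeus and D. Montgomery, Phys. Fluids **29**, 3261 (1986).

[4] P. Frick and R. Stepanov, arXiv:1009.4337 (2010).

[5] E. Lee, M. E. Brachet, A. Pouquet, P. D. Mininni and D. Rosenberg, Phys. Rev. E **81**, 016318 (2010).

[6] V. Dallas and A. Alexakis, arXiv:1312.7336 (2013).

[7] C. Miao and W. Ye, arXiv:2208.08311 (2022).

[8] W. Thomson (Lord Kelvin), Phil. Mag. **24**, 188 (1887).

[9] J. Heyvaerts and E. R. Priest, Astron. Astrophys. **117**, 220 (1983).

[10] M. Dolce, arXiv:2308.12589 (2023).

[11] J. Wu, T. Yu and N. Zhu, arXiv:2611.20571 (2026).

[12] C. Cheverry, arXiv:math/0402408 (2004).

[13] J. Shatah, Comm. Pure Appl. Math. **38**, 685 (1985).

[14] K. Liss, arXiv:1812.11540.

[15] C. Foias and R. Temam, J. Funct. Anal. **87**, 359 (1989).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

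[17] M. Sermange and R. Temam, Comm. Pure Appl. Math. **36**, 635 (1983).

**Table 1.** Final values given by Eq. (3) in the limit $\delta\to0$, $\alpha T^3\to\infty$. These are evaluations of the formula and not simulations. A starred case differs from its partner only in the initial phases.

| Case | $\sigma_0$ | $r_0$ | $E_s^\pm$ | $D^+$ | $D^-$ | $E(T)$ | $r_A(T)$ | $\sigma_c(T)$ |
|---|---|---|---|---|---|---|---|---|
| A | 0.1 | 1.5 | 0.25 | 0.2 | 0.6 | 0.6 | 2 | 0.5 |
| A* | 0.1 | 1.5 | 0.25 | 0.8 | 0 | 0.6 | 2 | −0.5 |
| B | 0.1 | 5 | 0.7 | 0.2 | 0.2 | 0.8 | 11 | 0.125 |
| B* | 0.1 | 5 | 0.7 | 0.4 | 0 | 0.8 | 11 | −0.125 |
| C | 0.5 | 1 | 0.025 | 1.025 | 0.475 | 0.25 | 1 | 0.9 |
| C* | 0.5 | 1 | 0.025 | 1.475 | 0.025 | 0.25 | 1 | −0.9 |
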